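\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Phase fields and the relaxed elastica]{An elementary proof of Mugnai's theorem on the phase-field approximation of the 2D Euler elastica functional}
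\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 49J45; Secondary 49Q20, 35B25}
\keywords{$\Gamma$-convergence, relaxation, phase field, elastica, level sets}

\begin{abstract}
We give a short, self-contained proof that the limit interfaces of the Bellettini--Mugnai phase-field energy in the plane have a tangent line at every point, and that the $\Gamma$-limit of this energy is the relaxed elastica functional. Both results are due to Mugnai. We read them off from a single level set of the phase field, without using the theory of varifolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main results of Mugnai \cite{Mu} on diffuse interface approximations of the bending energy of plane curves.

Let $\Omega\subset\R^2$ be a bounded open set with smooth boundary, and put
\[
q(t):=\frac{1-t^2}{\sqrt2},\qquad W(t):=\frac{q(t)^2}{2}=\frac{(1-t^2)^2}{4},\qquad c_0:=\int_{-1}^1q(t)\,dt .
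\]
For $u\in W^{2,2}(\Omega)$ let $\nu_u:=\nabla u/|\nabla u|$ where $\nabla u\ne0$, and let $\nu_u$ be a fixed unit vector elsewhere. The energies in question are built from
\begin{align*}
\mathcal P_\eps(u)&:=\int_\Omega\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\,dx,\\
\mathcal W_\eps(u)&:=\frac1\eps\int_\Omega\Big(\eps\Delta u-\frac{W'(u)}\eps\Big)^2dx,\\
\mathcal B_\eps(u)&:=\frac1\eps\int_\Omega\Big|\eps\nabla^2u-\frac{W'(u)}\eps\,\nu_u\otimes\nu_u\Big|^2dx .
\end{align*}
We set $\E_\eps:=\mathcal P_\eps+\mathcal B_\eps$ and $\widetilde\E_\eps:=\mathcal P_\eps+\mathcal W_\eps$, with the value $+\infty$ on the rest of $L^1(\Omega)$.

At sets $E$ with $C^2$ boundary, both families $\Gamma$-converge to $c_0\int_{\partial E}(1+\kappa^2)\,d\Ha^1$, where $\kappa$ is the curvature. For $\widetilde\E_\eps$ the upper bound is due to Bellettini and Paolini \cite{BePa}, and the lower bound to R\"oger and Sch\"atzle \cite{RoSch} and to Nagase and Tonegawa \cite{NaTo}. For $\E_\eps$ the result is due to Bellettini and Mugnai \cite{BeMu10}. In \cite{Mu} Mugnai removed the regularity assumption in the case of $\E_\eps$. His main theorem says that, if $\E_\eps(u_\eps)$ is bounded, the energy concentrates on a set which has a unique tangent line at \emph{every} point. He deduced that, under a boundary condition, $\E_\eps$ $\Gamma$-converges on all of $L^1(\Omega)$ to $c_0$ times the relaxed elastica functional. He also showed that $\widetilde\E_\eps$ behaves differently, since it allows interfaces to cross.

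The proof in \cite{Mu} relies on four substantial results: the integrality theorem of \cite{RoSch}; the convergence to a curvature varifold proved in \cite{BeMu10}; Hutchinson's description of the tangent cones to such varifolds \cite{Hu}, which is the starting point of a blow-up argument; and, for the $\Gamma$-limit, the varifold representation of the relaxed functional in \cite{BeMu07}. The later accounts \cite{BMO,ERR} quote the result from \cite{Mu}, and we know of no other proof.

None of these four results is used here, and there is no blow-up. To explain the argument, put $g:=\eps|\nabla u_\eps|$. By the coarea formula, $\mathcal B_\eps(u_\eps)$ controls the integral of $g\kappa^2$ along a typical level set $\{u_\eps=s\}$. This is the bending energy of the level set, except that the weight $g$ might degenerate. However, $\mathcal B_\eps$ also controls the derivative of $g$ \emph{along} the level set. As a consequence $g$ is uniformly close to the constant $q(s)$ on every connected component, apart from some components of vanishing total length, which can be discarded (Lemma \ref{lem:level}). What remains is a system of embedded curves whose elastica energy satisfies the sharp bound. The $\Gamma$-liminf inequality then follows from the very definition of the relaxed functional. One integration by parts shows that the same curves carry the whole limit measure (Lemma \ref{lem:mass}). The theorem on tangent lines follows because disjoint graphs are ordered (Lemma \ref{lem:curves}). Apart from calculus and basic measure theory, we use only Sard's theorem, the coarea formula, the Sobolev embeddings and the Jordan curve theorem.

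Several ingredients come from earlier work. Bellettini \cite{Be} obtained the relaxed functional from the coarea formula and Fatou's lemma, for an energy in which the curvature of the level sets appears with the right weight from the start. Esedo\=glu, R\"atz and R\"oger \cite{ERR} enforce that weight by a penalty term. The estimate on the gradient of the discrepancy is taken from \cite{BeMu10}, where it is also shown, building on \cite{RoSch}, that almost all level sets have the same limit. Level curves were used to exclude crossings in \cite{Mu}, after blow-up, and before that by Tonegawa \cite{To} for stable critical points of $\mathcal P_\eps$. Formula \eqref{eq:SZ} below is the planar case of an identity of Sternberg and Zumbrun \cite{SZ}, and the corresponding splitting of $\mathcal B_\eps$ is discussed by Bretin, Masnou and Oudet \cite{BMO}. Lemma \ref{lem:curves} is a local form of the compactness argument of Bellettini, Dal Maso and Paolini \cite{BDP}. Two steps are, to our knowledge, new. The first is the selection of components in Lemma \ref{lem:level}, which applies the trick of Modica and Mortola \cite{MM} along a level curve. The second is the choice of multiplier in Lemma \ref{lem:mass}; testing with functions of $u_\eps$ is in itself standard (see \cite{HuTo,RoSch}).

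Section \ref{sec:not} contains the notation, and Section \ref{sec:known} two known facts with their proofs. The results are stated in Section \ref{sec:main}. The three lemmata are proved in Section \ref{sec:lem}, and the main theorem and the $\Gamma$-convergence result in Sections \ref{sec:thm} and \ref{sec:cor}. For completeness, Section \ref{sec:cross} treats Mugnai's example of a crossing. Nothing else depends on it.

\section{Notation and preliminary results}\label{sec:not}

\subsection{General notation}
The parameter $\eps$ runs through an arbitrary sequence tending to $0$, and subsequences are not relabelled. The letter $C$ denotes constants independent of $\eps$. Matrices carry the Frobenius norm, $B_r$ is the open disc of radius $r$ about the origin, and $\ind_E:=2\chi_E-1$. Convergence of measures on $\Omega$, written $\rightharpoonup$, is tested against $C_c(\Omega)$.

Given $u_\eps\in C^2(\Omega)$, we write
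\begin{gather*}
g_\eps:=\eps|\nabla u_\eps|,\qquad
Q_\eps:=\eps\nabla^2u_\eps-\frac{W'(u_\eps)}\eps\,\nu_{u_\eps}\otimes\nu_{u_\eps},\\
e_\eps:=\frac{g_\eps^2+q(u_\eps)^2}{2\eps},\qquad
\xi_\eps:=\frac{g_\eps^2-q(u_\eps)^2}{2\eps},\qquad
\mu_\eps:=c_0^{-1}e_\eps\,\LL^2\res\Omega .
\end{gather*}
Thus $e_\eps$ is the density of $\mathcal P_\eps$, $\xi_\eps$ is the discrepancy, and
\[
\E_\eps(u_\eps)=\int_\Omega e_\eps+\eps^{-1}|Q_\eps|^2\,dx .
\]
Within proofs we often drop the index $\eps$ from $u,g,Q,e,\xi$. Our basic assumption is
\begin{equation}\label{eq:bound}
u_\eps\in C^2(\Omega),\qquad\sup_\eps\E_\eps(u_\eps)<+\infty .
\end{equation}

\subsection{Differential geometry}
An \emph{embedded system} is a relatively closed, one-dimensional $C^2$ submanifold of $\Omega$ without boundary. It may be disconnected or empty. Any union of its connected components is again an embedded system.

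By Sard's theorem, which holds for $C^2$ functions of two variables, almost every $s$ is a regular value of every $u_\eps$. For such $s$ the set $\{u_\eps=s\}$ is an embedded system with unit normal $\nu=\nu_{u_\eps}$. Let $\tau$ be a unit tangent, and let a dot denote the derivative with respect to arc length. Differentiating $\eps\nabla u_\eps=g_\eps\nu$ gives $Q_\eps\tau=\eps\nabla^2u_\eps\,\tau=\dot g_\eps\nu+g_\eps\dot\nu$. Hence
\begin{equation}\label{eq:SZ}
\dot g_\eps^{\,2}+g_\eps^2\kappa^2=|Q_\eps\tau|^2\le|Q_\eps|^2 .
\end{equation}
For Borel functions $h\ge0$ the coarea formula gives
\begin{equation}\label{eq:coarea}
\int_{-1}^1\int_{\{u_\eps=s\}}\frac h{g_\eps}\,d\Ha^1\,ds\le\frac1\eps\int_\Omega h\,dx .
\end{equation}

\subsection{Varifolds and tangent lines}
Varifolds are needed only to state the theorem as in \cite{Mu}. A varifold $V$ is a Radon measure on $\Omega\times G_{1,2}$, where $G_{1,2}$ is the compact space of lines through the origin. Its weight $\mu_V$ is its projection onto $\Omega$. The diffuse varifolds of $u_\eps$ are
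\[
V_\eps(\phi):=c_0^{-1}\int_\Omega\phi(x,\nu_{u_\eps}^\perp)\,\eps|\nabla u_\eps|^2\,dx,\qquad\phi\in C_c(\Omega\times G_{1,2}).
\]
If $V_\eps\to V$ as Radon measures, then
\begin{equation}\label{eq:weight}
\mu_\eps+c_0^{-1}\xi_\eps\,\LL^2=\mu_{V_\eps}\rightharpoonup\mu_V .
\end{equation}

\begin{definition}\label{def:graphs}
A Radon measure $\mu$ on $\Omega$ is a \emph{sum of tangent graphs near} $p\in\Omega$ if, in suitable Cartesian coordinates centred at $p$, there are $N\ge1$, $\delta>0$ and functions $f_1\le\dots\le f_N$ in $W^{2,2}(-\delta,\delta)$ such that
\[
f_1(0)=\dots=f_N(0)=0,\qquad f_1'(0)=\dots=f_N'(0),
\]
and $\mu=\sum_{j=1}^N\Ha^1\res\operatorname{graph}f_j$ in a neighbourhood of $p$.
\end{definition}

The $f_j$ are of class $C^1$. Their common tangent line $T$ is therefore the \emph{unique tangent line} to $\spt\mu$ at $p$, both classically and in the sense of measures:
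\begin{gather*}
\dist(x-p,T)=o(|x-p|)\quad\text{as }x\to p,\ x\in\spt\mu,\\
\lim_{\rho\to0}\frac1\rho\int\phi\Big(\frac{x-p}\rho\Big)d\mu(x)=N\int_T\phi\,d\Ha^1\quad\text{for all }\phi\in C_c(\R^2).
\end{gather*}

\subsection{The relaxed elastica functional and $\Gamma$-convergence}
An open set $E\subset\Omega$ is of class $C^2$ in $\Omega$ if it is the subgraph of a $C^2$ function near each point of $\Omega\cap\partial E$. For such sets we put
\[
\F_o(\ind_E):=\int_{\Omega\cap\partial E}(1+\kappa^2)\,d\Ha^1 .
\]
If in addition $E\subset\subset\Omega$, we put $\F(\ind_E):=\F_o(\ind_E)$. Both functionals are $+\infty$ elsewhere on $L^1(\Omega)$. Their $L^1$-lower semicontinuous envelopes are $\overline\F_o$ and $\overline\F$.

Functionals $F_\eps$ $\Gamma$-converge to $F$ if $\liminf F_\eps(u_\eps)\ge F(u)$ whenever $u_\eps\to u$ in $L^1(\Omega)$, and if every $u$ is the $L^1$-limit of a sequence with $\limsup F_\eps(u_\eps)\le F(u)$.

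\section{Known results on diffuse interfaces}\label{sec:known}

The first fact comes from \cite{BeMu10}.

\begin{proposition}\label{prop:xi}
If \eqref{eq:bound} holds, then $\|\xi_\eps\|_{L^2(\Omega)}\le C$.
\end{proposition}

\begin{proof}
We have $|\xi|\le e$ and $\nabla\xi=Q\nabla u$, so that $|\nabla\xi|\le\eps^{-1}g|Q|\le e+\eps^{-1}|Q|^2$. Hence $\xi_\eps$ is bounded in $W^{1,1}(\Omega)$, which embeds in $L^2(\Omega)$.
\end{proof}

The second is the usual recovery sequence \cite{BePa,BeMu10}. It is built from the profile $\sigma_\eps(t):=\tanh\big(t/(\sqrt2\,\eps)\big)$, which satisfies
\[
\eps\sigma_\eps'=q(\sigma_\eps),\qquad\eps^2\sigma_\eps''=W'(\sigma_\eps),\qquad\int_\R\eps(\sigma_\eps')^2\,dt=c_0 .
\]

\begin{proposition}\label{prop:rec}
Let $E\subset\subset\Omega$ be of class $C^2$. There are $u_\eps\in C^2(\Omega)$, equal to $-1$ near $\partial\Omega$, such that $u_\eps\to\ind_E$ in $L^1(\Omega)$ and $\E_\eps(u_\eps)\to c_0\F(\ind_E)$.
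\end{proposition}

\begin{proof}
If $E=\emptyset$, take $u_\eps=-1$. Otherwise let $d$ be the signed distance from $\partial E$, positive in $E$. Fix $\delta>0$ such that $\{|d|<3\delta\}\subset\Omega$ and $d$ is $C^2$ on this set. Take $\eta\in C_c^\infty(-2\delta,2\delta)$ with $\eta=1$ on $[-\delta,\delta]$, and set
\[
u_\eps:=\eta(d)\,\sigma_\eps(d)+(1-\eta(d))\sign d .
\]
Then $u_\eps\to\ind_E$, and the energy density is exponentially small on $\{|d|\ge\delta\}$. On $\{|d|<\delta\}$ we have $Q=\eps\sigma_\eps'(d)\nabla^2d$. Therefore
\[
\E_\eps(u_\eps)=\int_{-\delta}^\delta\eps\sigma_\eps'(t)^2\int_{\{d=t\}}(1+|\nabla^2d|^2)\,d\Ha^1\,dt+o(1).
\]
The inner integral is continuous in $t$ and equals $\F(\ind_E)$ at $t=0$, where the measures $\eps(\sigma_\eps')^2dt$ concentrate.
\end{proof}

\section{Main results}\label{sec:main}

The main theorem is the following form of \cite[Theorem 4.1]{Mu}.

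\begin{theorem}\label{thm:main}
Assume \eqref{eq:bound} and suppose that $V_\eps\to V$. Then $\mu_\eps\rightharpoonup\mu_V$, and $\mu_V$ is a sum of tangent graphs near every point of $M:=\Omega\cap\spt\mu_V$. In particular $M$ has a unique tangent line at every one of its points.
\end{theorem}

The statement in \cite{Mu} includes the information, imported from \cite{BeMu10}, that $V$ is an integral curvature varifold. We do not need it. The $\Gamma$-convergence result \cite[Corollary 4.2]{Mu} is a corollary of the first step of our proof.

\begin{corollary}\label{cor:gamma}
Let
\[
X:=\{u\in C^2(\Omega)\cap W^{2,2}(\Omega):\ u=-1\text{ and }\partial_{\nu_\Omega}u=0\text{ on }\partial\Omega\},
\]
and let $\E_\eps^X$ equal $\E_\eps$ on $X$ and $+\infty$ elsewhere. Then $\E^X_\eps$ $\Gamma$-converges to $c_0\overline\F$ on $L^1(\Omega)$.
\end{corollary}

\begin{remark}
In the arXiv version of \cite{Mu} the corollary is printed with boundary value $+1$ and without the factor $c_0$, which does appear in the introduction there. Since $\ind_E=-1$ outside $E$, the boundary value that matches $\F$ is $-1$. As $\E_\eps$ is even, the boundary value $+1$ gives the limit $u\mapsto c_0\overline\F(-u)$.
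\end{remark}

The last statement is \cite[Theorem 4.5]{Mu}. It shows that $\E_\eps$ cannot be replaced by $\widetilde\E_\eps$ in Theorem \ref{thm:main}. Choose the origin in $\Omega$ so that the cross $K:=\{x_1x_2=0\}$ satisfies $\Ha^1(K\cap\partial\Omega)=0$. Almost every point of $\Omega$ will do.

\begin{theorem}\label{thm:cross}
Let $E:=\{x\in\Omega:x_1x_2>0\}$. There are $u_\eps\in C^\infty(\overline\Omega)$ such that $u_\eps\to\ind_E$ in $L^1(\Omega)$, $V_\eps$ converges to the multiplicity one varifold of $K\cap\Omega$, and
\[
\mathcal W_\eps(u_\eps)=0,\qquad\widetilde\E_\eps(u_\eps)\to c_0\Ha^1(K\cap\Omega).
\]
On the other hand $\overline\F_o(\ind_E)=+\infty$, and $\E_\eps(v_\eps)\to+\infty$ whenever $v_\eps\to\ind_E$ in $L^1(\Omega)$.
\end{theorem}

\section{Preliminary lemmata}\label{sec:lem}

We first extract embedded curves with the right energy from the phase fields.

\begin{lemma}\label{lem:level}
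Assume \eqref{eq:bound} and let $L:=\liminf\E_\eps(u_\eps)$. There are a common regular value $s\in(-1,1)$ of the $u_\eps$, a subsequence, and unions $M_\eps$ of connected components of $\Sigma_\eps:=\{u_\eps=s\}$ such that
\begin{gather}
|g_\eps-q(s)|\le C\eps^{1/8}\ \text{ on }M_\eps,\qquad
\int_{\Sigma_\eps\setminus M_\eps}(1+g_\eps)\,d\Ha^1\le C\eps^{1/4},\label{eq:good}\\
c_0\limsup_{\eps\to0}\int_{M_\eps}(1+\kappa^2)\,d\Ha^1\le L.\label{eq:sharp}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Choice of the level.} For common regular values $s\in(-1,1)$ let
\[
A_\eps(s):=\int_{\{u_\eps=s\}}\Big(q(s)+\frac{|Q|^2}g\Big)d\Ha^1,\qquad
D_\eps(s):=\int_{\{u_\eps=s\}}\frac{(g^2-q(s)^2)^2}g\,d\Ha^1 .
\]
By \eqref{eq:coarea}, the inequality $g|q(u)|\le\eps e$ and Proposition \ref{prop:xi},
\[
\int_{-1}^1A_\eps\,ds\le\E_\eps(u_\eps),\qquad\int_{-1}^1D_\eps\,ds\le4\eps\int_\Omega\xi^2\,dx\le C\eps .
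\]
Fatou's lemma gives
\[
\int_{-1}^1\liminf_{\eps\to0}\big(A_\eps+\eps^{-1/2}D_\eps\big)\,ds\le L=\frac L{c_0}\int_{-1}^1q\,ds .
\]
So we can fix a common regular value $s\in(-1,1)$ and a subsequence such that, with $a:=q(s)>0$,
\begin{equation}\label{eq:choice}
\lim_{\eps\to0}\big(A_\eps(s)+\eps^{-1/2}D_\eps(s)\big)\le\frac{aL}{c_0}.
\end{equation}

\emph{Choice of the components.} Let $w:=(g-a)^2$, a $C^1$ function on $\Sigma_\eps$. Since $(g+a)^2/g\ge g+2a$, it follows from \eqref{eq:choice} and \eqref{eq:SZ} that
\begin{equation}\label{eq:two}
\int_{\Sigma_\eps}(g+2a)\,w\,d\Ha^1\le D_\eps(s)\le C\eps^{1/2},\qquad
\int_{\Sigma_\eps}\frac{\dot g^2}g\,d\Ha^1\le A_\eps(s)\le C .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:osc}
\int_{\Sigma_\eps}|\dot w|\,d\Ha^1\le2\Big(\int_{\Sigma_\eps}gw\,d\Ha^1\Big)^{1/2}\Big(\int_{\Sigma_\eps}\frac{\dot g^2}g\,d\Ha^1\Big)^{1/2}\le C\eps^{1/4}.
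\end{equation}
Let $M_\eps$ be the union of those components of $\Sigma_\eps$ which contain a point where $w\le\eps^{1/4}$. By \eqref{eq:osc} we have $w\le C\eps^{1/4}$ on all of $M_\eps$. This is the first bound in \eqref{eq:good}. The second follows from \eqref{eq:two}, because $w>\eps^{1/4}$ on $\Sigma_\eps\setminus M_\eps$. Finally, by \eqref{eq:SZ} and \eqref{eq:good},
\[
A_\eps(s)\ge\int_{M_\eps}(a+g\kappa^2)\,d\Ha^1\ge(a-C\eps^{1/8})\int_{M_\eps}(1+\kappa^2)\,d\Ha^1,
\]
and \eqref{eq:sharp} follows from \eqref{eq:choice}.
\end{proof}

Next we show that these curves account for the whole limit measure.

\begin{lemma}\label{lem:mass}
In the situation of Lemma \ref{lem:level}, $\mu_\eps-\Ha^1\res M_\eps\rightharpoonup0$.
\end{lemma}

\begin{proof}
On each side of $s$, let $\psi$ be the solution of $(q\psi)'=q$ which is regular at the zero of $q$ on that side:
\[
\psi(t):=\frac1{q(t)}\int_{\pm1}^tq(r)\,dr=\frac13\Big(t-\frac2{t\pm1}\Big)\qquad\text{for }\pm(t-s)>0 .
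\]
Since $W'=qq'$, we have
\[
\psi W'=(1-\psi')q^2,\qquad\psi(s^-)-\psi(s^+)=\frac{c_0}{q(s)} .
\]
The functions $\psi$ and $2\psi'-1=\frac13\big(4(t\pm1)^{-2}-1\big)$ are smooth up to $s$ from both sides, vanish at $\pm1$, and grow at most linearly. Hence
\begin{equation}\label{eq:psi}
|\psi|+|2\psi'-1|\le C|q|\qquad\text{on }\R\setminus\{s\}.
\end{equation}
Now $\eps|\nabla u|^2=e+\xi$, $\ q(u)^2/\eps=e-\xi$ and $\eps\Delta u=W'(u)/\eps+\tr Q$. So on $\Omega\setminus\Sigma_\eps$,
\begin{align*}
\dive\big(\eps\psi(u)\nabla u\big)&=\psi'(u)(e+\xi)+(1-\psi'(u))(e-\xi)+\psi(u)\tr Q\\
&=e+(2\psi'(u)-1)\,\xi+\psi(u)\tr Q .
\end{align*}
Multiply by $\phi\in C^1_c(\Omega)$ and integrate by parts on $\{u<s\}$ and on $\{u>s\}$. The outer normals on $\Sigma_\eps$ are $\nu_u$ and $-\nu_u$ respectively, so the boundary terms add up to $(\psi(s^-)-\psi(s^+))\int_{\Sigma_\eps}\phi g\,d\Ha^1$. With \eqref{eq:psi} we obtain
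\[
\Big|\int_\Omega\phi\,e\,dx-\frac{c_0}{q(s)}\int_{\Sigma_\eps}\phi\,g\,d\Ha^1\Big|
\le C\|\phi\|_{C^1}\int_\Omega|q(u)|\,\big(|\xi|+|Q|+g\big)\,dx .
\]
The right-hand side tends to $0$. Indeed, $q(u)$, $Q$ and $g$ have $L^2$ norm at most $C\eps^{1/2}$ by \eqref{eq:bound}, and $\xi$ is bounded in $L^2$ by Proposition \ref{prop:xi}. By \eqref{eq:good} and \eqref{eq:sharp},
\[
\frac1{q(s)}\int_{\Sigma_\eps}\phi\,g\,d\Ha^1-\int_{M_\eps}\phi\,d\Ha^1\to0 .
\]
This proves the claim for $\phi\in C^1_c(\Omega)$, which suffices because the masses are bounded.
\end{proof}

The last lemma concerns curves only (compare \cite{BDP}).

\begin{lemma}\label{lem:curves}
Let $M_k$ be embedded systems with $\int_{M_k}(1+\kappa^2)\,d\Ha^1\le\Lambda$ and $\Ha^1\res M_k\rightharpoonup\mu$. Then $\mu$ is a sum of tangent graphs near every $p\in\Omega\cap\spt\mu$.
\end{lemma}

\begin{proof}
Along an arc of $M_k$ of length $\ell$ the unit tangent varies by at most $\int|\kappa|\le\sqrt{\Lambda\ell}$. In particular a closed component, on which the tangent has mean zero, has length at least $1/\Lambda$.

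Assume $p=0$, and fix $r>0$ with $B_{8r}\subset\Omega$ and $48r\Lambda\le1$. Since $M_k$ is closed in $\Omega$ and has no boundary, each $x\in M_k\cap B_r$ is the midpoint of an arc of $M_k$ of length $12r$. On this arc the tangent varies by at most $1/2$, so every chord is at least half as long as the subarc it spans. In particular both ends lie outside $\overline B_{2r}$. Hence every component of $M_k\cap B_{2r}$ which meets $B_r$ is an arc with ends on $\partial B_{2r}$ and length between $2r$ and $12r$.

There are at most $\Lambda/(2r)$ such components, and along a subsequence their number $m$ is constant. Their constant speed parametrizations $\alpha_{j,k}:[0,1]\to\R^2$, $1\le j\le m$, are bounded in $W^{2,2}$ and satisfy $|\alpha_{j,k}(t)-\alpha_{j,k}(t')|\ge r|t-t'|$. Along a further subsequence they converge in $C^1$ to injective regular curves $\alpha_j\in W^{2,2}$ with ends on $\partial B_{2r}$. Therefore
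\[
\mu=\sum_{j=1}^m\Ha^1\res\alpha_j([0,1])\qquad\text{in }B_r .
\]

Let $\alpha_1,\dots,\alpha_N$ be the curves that pass through $0$. The others stay away from $0$, and $N\ge1$ since $0\in\spt\mu$. Rotate the coordinates so that none of these $N$ curves has a vertical tangent at $0$. Then, for some $\delta>0$, each of them coincides near $0$ with the graph of a function $f_j\in W^{2,2}(-\delta,\delta)$. By the $C^1$ convergence, for small $\delta$ and large $k$ a subarc of $\alpha_{j,k}$ is the graph of a function $f_{j,k}$ on $(-\delta,\delta)$, and $f_{j,k}\to f_j$ uniformly.

For fixed $k$ these graphs are disjoint, hence ordered. After passing to a subsequence and renumbering, we get $f_1\le\dots\le f_N$. Each difference $f_{j+1}-f_j$ is nonnegative and vanishes at $0$, so its derivative vanishes there too.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

Starting from any subsequence, extract a further one as in Lemma \ref{lem:level}. By \eqref{eq:bound} and Proposition \ref{prop:xi} we may also assume that $\mu_\eps\rightharpoonup\mu$ and that $\xi_\eps$ converges weakly in $L^2(\Omega)$ to some $\xi_0$.

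Lemma \ref{lem:mass} gives $\Ha^1\res M_\eps\rightharpoonup\mu$. By \eqref{eq:sharp} and Lemma \ref{lem:curves}, $\mu$ is a sum of tangent graphs near every point of its support. In particular $\mu$ is singular with respect to $\LL^2$. But $\pm\xi_\eps\le e_\eps$ implies $|\xi_0|\,\LL^2\le c_0\mu$, and so $\xi_0=0$. Now \eqref{eq:weight} shows that $\mu=\mu_V$. Since the initial subsequence was arbitrary, the whole sequence $\mu_\eps$ converges to $\mu_V$. \qed

\section{Proof of Corollary \ref{cor:gamma}}\label{sec:cor}

The upper bound follows from Proposition \ref{prop:rec}, the definition of $\overline\F$ and a diagonal argument.

For the lower bound it suffices to consider $u_\eps\in X$ with $u_\eps\to u$ in $L^1(\Omega)$ and $\E_\eps(u_\eps)\to L<+\infty$. Take $s$, $\Sigma_\eps$ and $M_\eps$ from Lemma \ref{lem:level}, and put $U_\eps:=\{u_\eps>s\}$. Since $\int_\Omega W(u_\eps)\,dx\to0$, we have $|u|=1$ almost everywhere. Where $\ind_{U_\eps}\ne u$ we then have $|u_\eps-u|\ge1-|s|$. Hence $\ind_{U_\eps}\to u$ in $L^1(\Omega)$.

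The function $u_\eps$ belongs to $W^{2,2}(\Omega)\subset C(\overline\Omega)$ and equals $-1$ on $\partial\Omega$. So $U_\eps\subset\subset\Omega$, and $\Sigma_\eps$ is a finite disjoint union of $C^2$ Jordan curves. The function $\chi_{U_\eps}$ vanishes near infinity and changes value exactly across these curves. Thus $U_\eps$ is the set of points of $\R^2\setminus\Sigma_\eps$ enclosed by an odd number of them. Let $E_\eps$ be the set of points of $\R^2\setminus M_\eps$ enclosed by an odd number of the curves of $M_\eps$. It is an open set of class $C^2$ with $\partial E_\eps=M_\eps$.

The sets $E_\eps$ and $U_\eps$ agree outside the compact regions $Z_i$ bounded by the discarded curves. If these curves have lengths $\ell_i$, then $\operatorname{diam}Z_i\le\ell_i$, and $\sum_i\ell_i\to0$ by \eqref{eq:good}. Hence
\[
\LL^2(E_\eps\triangle U_\eps)\le\pi\sum_i\ell_i^2\to0 .
\]
Moreover every $Z_i$ lies in $\Omega$ when $\eps$ is small. Otherwise, since $\partial Z_i\subset\Omega$, it would contain a whole component of $\R^2\setminus\Omega$, and these components are finitely many and have positive diameter. Thus $E_\eps\subset\subset\Omega$ and $\ind_{E_\eps}\to u$. By \eqref{eq:sharp},
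\[
c_0\overline\F(u)\le c_0\liminf_{\eps\to0}\F(\ind_{E_\eps})=c_0\liminf_{\eps\to0}\int_{M_\eps}(1+\kappa^2)\,d\Ha^1\le L ,
\]
which is the lower bound. \qed

\section{Proof of Theorem \ref{thm:cross}}\label{sec:cross}

Let $G(t):=\int_0^t\max\{q(r),0\}\,dr$. Then $G$ is Lipschitz, $G(\pm1)=\pm c_0/2$, and every phase field satisfies $|\nabla G(u_\eps)|\le e_\eps$, as in \cite{MM}.

We construct $u_\eps$ by odd reflection from a quadrant, following the construction of saddle solutions in \cite{DFP,CaTe}. Take a square $S:=(-R,R)^2\supset\overline\Omega$. Let $u_\eps$ minimize $\int e_\eps\,dx$ on $(0,R)^2$ among the $W^{1,2}$ functions that vanish on the two axes. Replacing $u_\eps$ by $\min\{|u_\eps|,1\}$, we may assume $0\le u_\eps\le1$. Extend $u_\eps$ to $S$ so that it is odd in each variable. Since $W'$ is odd, the extension is a bounded weak solution of $\eps^2\Delta u=W'(u)$. It is therefore smooth in $S$, and $\mathcal W_\eps(u_\eps)=0$. Comparison with $\sigma_\eps(\min\{x_1,x_2\})$ in the quadrant gives
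\[
\int_S|\nabla G(u_\eps)|+\frac{(g_\eps-q(u_\eps))^2}{2\eps}\,dx=\int_Se_\eps\,dx\le4Rc_0 .
\]
In particular $\int_SW(u_\eps)\,dx\to0$, and so $u_\eps\to\sign(x_1x_2)$ in $L^1(S)$. The limit of $G(u_\eps)$ has total variation $c_0\Ha^1(K\cap S)=4Rc_0$. By lower semicontinuity, the integral of the first term on the left tends to $4Rc_0$, and that of the second to $0$. Hence both $e_\eps$ and $\eps|\nabla u_\eps|^2$ differ from $|\nabla G(u_\eps)|=g_\eps q(u_\eps)/\eps$ by $o(1)$ in $L^1(S)$.

Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} states that, if finite vector measures $\lambda_k$ converge weakly$^*$ to $\lambda$ in $S$ and $|\lambda_k|(S)\to|\lambda|(S)$, then
\[
\int f\Big(x,\frac{d\lambda_k}{d|\lambda_k|}\Big)d|\lambda_k|\to\int f\Big(x,\frac{d\lambda}{d|\lambda|}\Big)d|\lambda|
\]
for all bounded continuous $f$. Applied to $\nabla G(u_\eps)\,\LL^2$, it gives the convergence of $V_\eps$, and also $e_\eps\LL^2\rightharpoonup c_0\Ha^1\res K$ in $S$. As $\Ha^1(K\cap\partial\Omega)=0$, we conclude that $\widetilde\E_\eps(u_\eps)\to c_0\Ha^1(K\cap\Omega)$.

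Suppose now that $\ind_{E_k}\to\ind_E$ with $\F_o(\ind_{E_k})$ bounded. By lower semicontinuity of the total variation, any limit of the measures $\Ha^1\res(\Omega\cap\partial E_k)$ has $K\cap\Omega$ in its support. This contradicts Lemma \ref{lem:curves} at the origin. Hence $\overline\F_o(\ind_E)=+\infty$.

Finally, suppose that $v_\eps\to\ind_E$ with $\E_\eps(v_\eps)$ bounded along a subsequence. For fixed $\eps$ the functional $\E_\eps$ is continuous on $W^{2,2}(\Omega)$. Indeed, when the square is expanded, $\nu_v$ appears only in the term $W'(v)\,\nabla^2v\,\nu_v\cdot\nu_v$, and $\nabla^2v=0$ almost everywhere on $\{\nabla v=0\}$. We may therefore assume that $v_\eps$ is smooth, and that its diffuse varifolds converge to some $V$. From $|\nabla G(v_\eps)|\le e_\eps$ and $\mu_\eps\rightharpoonup\mu_V$ we get $\mu_V\ge\Ha^1\res(K\cap\Omega)$. This contradicts Theorem \ref{thm:main} at the origin. \qed

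\end{document}
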